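# Universality of discrete conditional independence and a counterexample to Matúš's rationality conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that conditional independence (CI) statements can encode any system of polynomial equations in matrices and their adjoints. The encoding needs no bound on the numbers of states, preserves fields of definition, and is realized by strictly positive distributions. It disproves Matúš's 1999 conjecture that every discrete CI structure has a rational realization, and it shows that CI implication is undecidable for strictly positive distributions. The same method gives a regular Gaussian CI structure with no discrete realization, and CI ideals with arbitrary singularities inside the open probability simplex. In contrast, we prove that all minimal components of the CI ideals of Swanson and Taylor are prime, which answers their question.

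## 1. Introduction

Random variables have finitely many states unless they are called Gaussian. A *CI statement* has the form $A\perp B\mid C$, where $A,B,C$ are disjoint sets of variables. The *CI structure* of a distribution is the set of statements it satisfies. It is determined by the statements with $|A|=|B|=1$. A distribution is *positive* if all entries of its table are positive, and it is *over* a field $K\subseteq\mathbb R$ if they all lie in $K$. For fixed state spaces, a set of statements defines a *CI ideal*, generated by $2\times2$ minors of marginal tables.

Fink [4], Swanson and Taylor [14], and Kahle, Rauh and Sullivant [5] described the minimal primes of several families of CI ideals. In these families the components are toric, and all complications lie on the boundary of the simplex. How much of this good behavior holds in general? The previous state of knowledge is as follows.

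* **Rational points.** After classifying the CI structures on four variables, Matúš [10, p. 275] conjectured that every CI structure is realized by a distribution over $\mathbb Q$. Sturmfels [13, §5] posed the problem for positive tables of fixed format, and suggested that rational points might always appear when the numbers of states are large. Boege [3] records the conjecture as open. He had disproved the Gaussian analogue [2], where the realizations lie in a single finite-dimensional space.
* **Decidability.** Li [7] and Kühne and Yashfe [6] proved that CI implication is undecidable. Their constructions use functional dependence, and hence distributions with zeros. They do not cover positive distributions, the setting of the Hammersley–Clifford theorem and the graphoid axioms.
* **Gaussian structures.** Studený [12, Ch. 9] raised the question of whether every regular Gaussian CI structure has a discrete realization. Both classes have been classified on four variables [8, 10].
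* **Primary components.** Swanson and Taylor asked whether the minimal components of their ideals $I^{\langle t\rangle}$ on $n$ variables are always prime. They proved this for $t=n$. The case $t=1$ is due to Ay and Rauh [1].

Our main theorem concerns *systems*: finite sets of polynomial equations with integer coefficients in noncommuting unknowns $z_1,z_1^*,\dots,z_m,z_m^*$. A *$K$-solution of dimension $d\ge1$* consists of operators $Z_i$ on a $d$-dimensional $K$-vector space with a positive definite symmetric bilinear form, which satisfy the equations when $*$ is read as the adjoint.

**Theorem A.** *From a system $\mathcal F$ one can compute a finite set $\Sigma_{\mathcal F}$ of CI statements, with two distinguished variables $o,o'$, such that the following are equivalent for every subfield $K\subseteq\mathbb R$.*

1. *$\mathcal F$ has a $K$-solution.*
2. *Some distribution over $K$, on arbitrary finite state spaces, satisfies $\Sigma_{\mathcal F}$ and violates $o\perp o'$.*
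3. *Some positive distribution over $K$ does so.*

*A solution of dimension $d$ gives a distribution as in (3) with $2d$ states per variable.*

**Corollary B** (Matúš's conjecture is false).

*(a) There is a positive distribution on binary variables such that every distribution with the same CI structure, on any finite state spaces, has $\sqrt[3]2$ in the field generated by its probabilities.*

*(b) For every real algebraic number $\alpha$ there is a positive distribution whose CI structure is realizable over $K$ if and only if $\alpha\in K$.*

Splitting states by independent randomization preserves the CI structure. The structure in (a) is therefore realized by positive tables of every format with at least two states per variable, and never by a rational table. This also answers Sturmfels's problem, and his large-state variant, in the negative.

**Corollary C.** *It is undecidable whether a given CI implication holds for all positive distributions.*

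The method has two further applications.

**Theorem D.** *There is a CI implication on 19 variables that holds for all distributions on finite state spaces and fails for a Gaussian distribution with positive definite covariance matrix.*

**Theorem E.** *Let $Y\subseteq\mathbb A^m_{\mathbb C}$ be a closed subscheme defined by integer polynomials, and let $z^0$ be a real point of $Y$. There are a CI ideal on binary variables and a positive distribution $p^0$ such that the analytic germ at $p^0$ of the scheme defined by the ideal is isomorphic to $(Y,z^0)\times(\mathbb C^e,0)$ for some $e$.*

This is a form of Vakil's "Murphy's law" [15]. Taking $Y=\{z^2=0\}$ gives a CI ideal with a minimal component that is not prime and passes through a positive distribution. Taking $Y=\{z_1^2=z_1z_2=0\}$ gives an embedded component through one. The question of Swanson and Taylor thus has a negative answer for general CI ideals. For their own ideals the answer is positive.

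**Theorem F.** *Over any field, and for all $t$, $n$ and numbers of states, every minimal primary component of $I^{\langle t\rangle}$ is prime.*

**Method.** CI statements impose multiplicative relations on conditional expectation operators. Additive relations cannot be imposed directly, because CI statements survive taking independent copies, which replaces each operator by a tensor power. We force all relevant operators to commute with one noise operator $S$. On passing to the top nonconstant eigenspace of $S$, tensor products become direct sums, and addition becomes available.

This last fact underlies the tensorization of maximal correlation [16]. Encoding equations one operation at a time follows von Staudt and Mnëv, as in [2]. Constructing examples near a product measure follows Matúš [11].

## 2. Conditional expectation operators

Fix a distribution. For a set $A$ of variables, let $L_A$ be the space of real functions of $A$, modulo almost sure equality, with inner product $\mathbb E[fg]$. Let $T_{AB}:L_B\to L_A$ be conditional expectation given $A$. Then $T_{AB}^*=T_{BA}$. We use two standard facts.

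* If $A\perp C\mid B$, then $T_{AC}=T_{AB}T_{BC}$.
* If $AA'\perp BB'$, then multiplication identifies $L_A\otimes L_B$ isometrically with $L_{AB}$, and $T_{AB,A'B'}=T_{AA'}\otimes T_{BB'}$.

Write $\square(A,B,C,D)$ for the four statements
$$A\perp C\mid B,\qquad A\perp C\mid D,\qquad B\perp D\mid A,\qquad B\perp D\mid C.$$

Fix two variables $o,o'$ and call all others *ordinary*. For ordinary $u\ne v$, the *wire* $u\sim v$ is the set of statements $\square(o,u,o',v)$.

We always have at least three ordinary variables, two of which are called *anchors*. The *frame* consists of the wires from each anchor to every other ordinary variable. Thus every ordinary variable lies in a triangle of wires. In this section we assume that the frame holds.

Put
$$N=T_{oo'}T_{o'o},\qquad H=\operatorname{im}N\subseteq L_o,\qquad S=(N|_H)^{1/2}.$$
The eigenvalues of $S$ lie in $(0,1]$, and $S1=1$. Since $H=\operatorname{im}T_{oo'}$, we have $H=\mathbb R1$ exactly when $o\perp o'$.

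**Lemma 1.**

*(a) For every ordinary $v$, we have $T_{ov}T_{vo}|_H=S$. Hence $J_v=T_{vo}S^{-1/2}:H\to L_v$ is an isometric embedding with $J_v1=1$.*

*(b) If $u\sim v$, then $T_{uv}=J_uSJ_v^*$.*

*(c) If two ordinary variables are independent, then $\ker(S-1)=\mathbb R1$.*

*Proof.* Let $Q_v=T_{ov}T_{vo}$, a positive semidefinite operator. For a wire $u\sim v$,
$$Q_uQ_v=T_{ou}T_{uv}T_{vo}=(T_{ou}T_{uo'})(T_{o'v}T_{vo})=T_{oo'}T_{o'o}=N.$$
Taking adjoints shows that $Q_u$ and $Q_v$ commute. If $u,v,w$ form a triangle of wires, then $Q_v$ commutes with $N=Q_uQ_w$, and
$$Q_v^2N=(Q_vQ_u)(Q_vQ_w)=N^2.$$
So $Q_v$ preserves $H$ and restricts to the positive square root of $N|_H$. This proves (a).

For (b), let $\Pi$ be the orthogonal projection of $L_o$ onto $\ker N$. It commutes with $Q_u$ and $Q_v$. The operator $D=T_{uo}\Pi T_{ov}$ satisfies $\operatorname{tr}D^*D=\operatorname{tr}(\Pi Q_uQ_v)=0$, so $D=0$. Hence
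$$T_{uv}=T_{uo}T_{ov}=T_{uo}(1-\Pi)T_{ov}=J_uSJ_v^*.$$

For (c), if $Sf=f$, then $\|T_{vo}f\|=\|f\|$ by (a). Thus $f\in L_v$ for every ordinary $v$. A common function of two independent variables is constant. ∎

A *block* is an ordinary variable or an ordered pair of distinct ordinary variables. For pairs, $(u,v)\sim(u',v')$ means
$$u\sim u',\qquad v\sim v',\qquad uu'\perp vv'.$$
For an independent pair $P=(u,v)$, put $J_P=J_u\otimes J_v$ and $S_P=S\otimes S$. For a single variable $P$, put $S_P=S$. By Lemma 1,
$$P\sim P'\quad\Longrightarrow\quad T_{PP'}=J_PS_PJ_{P'}^*.\tag{2.1}$$

Define $M_{PR}=J_P^*T_{PR}J_R$, so that $M_{RP}=M_{PR}^*$. For four disjoint blocks, let $\operatorname{Copy}(P,R;P',R')$ denote the statements
$$P\sim P',\qquad R\sim R',\qquad \square(P,R,R',P').$$
This condition is unchanged by exchanging the letters $P$ and $R$, or by exchanging primed and unprimed blocks.

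**Lemma 2.** *If $\operatorname{Copy}(P,R;P',R')$ holds, then*
$$T_{PR}J_R=J_PM_{PR},\qquad S_PM_{PR}=M_{PR}S_R,\qquad M_{PR}=M_{P'R'}.$$

*Proof.* Computing $T_{PR'}$ and $T_{P'R}$ in two ways gives
$$T_{PR}T_{RR'}=T_{PP'}T_{P'R'},\qquad T_{P'P}T_{PR}=T_{P'R'}T_{R'R}.\tag{2.2}$$
Therefore $T_{PP'}T_{P'P}T_{PR}=T_{PR}T_{RR'}T_{R'R}$. Substitute (2.1) and multiply on the right by $J_RS_R^{-2}$ to get
$$J_PS_P^2M_{PR}S_R^{-2}=T_{PR}J_R.$$
So the image of $T_{PR}J_R$ lies in that of $J_P$, which is the first claim.

Applying $J_P^*$ gives $S_P^2M_{PR}=M_{PR}S_R^2$. Since $S_P$ and $S_R$ are positive definite, comparing eigenspaces gives the second claim.

Finally, the first equation of (2.2) gives $M_{PR}S_R=S_PM_{P'R'}$. Together with the second claim, this gives the third. ∎

## 3. From CI statements to operators

### The construction

We may assume that every equation of $\mathcal F$ has one of the forms
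$$z_i=1,\qquad z_j=z_i^*,\qquad z_k=z_iz_j,\qquad z_k=z_i+z_j,$$
that the indices within each equation are distinct, and that every unknown occurs.

To arrange this, move negative terms to the other side, add $1$ to both sides, and name every subexpression by a new unknown. Express an equality $z=z'$ by $z''=z^*$ and $z'=(z'')^*$. Use equal copies of unknowns to remove repeated indices and to make every unknown occur. Each new unknown is a polynomial in the old ones and their adjoints, so the solutions are unchanged.

The variables of $\Sigma_{\mathcal F}$ are $o,o'$, two anchors, two variables $l_i,r_i$ for each unknown $z_i$, and fresh variables for each equation. We say that $(u,v)$ *carries* $z_i$ when we impose $\operatorname{Copy}(l_i,r_i;u,v)$. The set $\Sigma_{\mathcal F}$ consists of the frame and one gadget for each equation.

* **Unit, $z_i=1$.** The fresh variables are $u,v$. The pair $(u,v)$ carries $z_i$, and $u\sim v$.
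* **Adjoint, $z_j=z_i^*$.** The fresh variables are $u,v$. The pair $(u,v)$ carries $z_i$, and $(v,u)$ carries $z_j$.
* **Product, $z_k=z_iz_j$.** The fresh variables are $u,v,v',w$. The pairs $(u,v),(v,w),(u,v')$ carry $z_i,z_j,z_k$ respectively, and
$$v'\sim w,\qquad u\perp w\mid v,\qquad u\perp w\mid v'.$$
* **Sum, $z_k=z_i+z_j$.** The fresh variables are $y,u,v,w,x,u',v',x'$. The pairs $(y,u),(y,v),(y,w)$ carry $z_i,z_j,z_k$ respectively. With $P=(u,v)$ and $P'=(u',v')$, we also impose
$$u\sim x,\quad v\sim x,\quad w\sim x,\quad \operatorname{Copy}(P,x;P',x'),\quad y\perp x\mid P,\quad y\perp x\mid w.$$

### Proof of (2) ⇒ (1) in Theorem A

Take a distribution as in (2), so that $H\neq\mathbb R1$. Define $Z_i=S^{-1}M_{l_ir_i}$ on $H$. By Lemma 2, $Z_i$ commutes with $S$, and hence so does $Z_i^*$. Whenever $(u,v)$ carries $z_i$,
$$M_{uv}=SZ_i,\qquad T_{uv}J_v=J_uSZ_i.\tag{3.1}$$

A unit gadget gives $Z_i=1$ by Lemma 1(b). An adjoint gadget gives $Z_j=Z_i^*$. In a product gadget, computing $T_{uw}J_w$ through $v$ and through $v'$ gives $J_uS^2Z_iZ_j=J_uS^2Z_k$. These three types of equations therefore hold on all of $H$.

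If there are no sum equations, put $E=H$. Otherwise Lemma 1(c) applies, because $u\perp v$ in a sum gadget. In that case let $\rho$ be the largest eigenvalue of $S$ below $1$, and let $E\neq0$ be its eigenspace. It is invariant under all $Z_i$ and $Z_i^*$. Since $\rho^2<\rho$,
$$\ker(S\otimes S-\rho)=(E\otimes1)\oplus(1\otimes E).\tag{3.2}$$

Consider a sum gadget and $f\in E$. By Lemma 2, $T_{Px}J_xf=J_PM_{Px}f$, and $M_{Px}f$ lies in the space (3.2). Hence $T_{Px}J_xf=g_u+g_v$, where $g_u\in L_u$ and $g_v\in L_v$ have mean zero. Conditioning on $u$ gives $g_u=T_{ux}J_xf=\rho J_uf$. Likewise $g_v=\rho J_vf$.

Now $y\perp x\mid P$ and (3.1) give
$$T_{yx}J_xf=T_{yu}g_u+T_{yv}g_v=\rho J_yS(Z_i+Z_j)f.$$
On the other hand, $y\perp x\mid w$ gives $T_{yx}J_xf=\rho J_ySZ_kf$. Thus $Z_k=Z_i+Z_j$ on $E$, and $E$ carries a real solution of $\mathcal F$.

It remains to descend to $K$, since $\rho$ need not lie in $K$. In the bases of indicator functions of states of positive probability, all inner products and conditional expectations have matrices over $K$. So $H$ is defined over $K$. By (3.1) and Lemma 1(a),
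$$Z_i=(N|_H)^{-1}\,T_{ol_i}T_{l_ir_i}T_{r_io}|_H.$$
Hence $Z_i$ and $Z_i^*$ are defined over $K$. Let
$$W=\bigcap_{F,\,\omega}\ker\bigl(F(Z)\,\omega(Z)\bigr)\subseteq H,$$
where $F=0$ runs over the equations and $\omega$ over all words in the $z_i,z_i^*$, including the empty word. The space $W$ is defined over $K$ and invariant under all $Z_i,Z_i^*$. All equations hold on it, and it contains $E\ne0$. Its $K$-rational vectors form a $K$-solution. ∎

## 4. From operators to positive distributions

The implication (3) ⇒ (2) is trivial, so it remains to prove (1) ⇒ (3). We construct a marginal for each statement and then glue these marginals.

**Supports.** The *support* of a statement is the set of variables in it. Each sum gadget has six *large* statements:
$$uu'\perp vv',\quad x\perp P'\mid P,\quad x\perp P'\mid x',\quad x'\perp P\mid x,\quad x'\perp P\mid P',\quad y\perp x\mid P.$$
All other statements involve three variables, and we call them *small*. A small support is one of the following:

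* a set $\{o,o',v\}$;
* the two ends of a wire together with $o$ or $o'$;
* three of $l_i,r_i,u,v$, where $(u,v)$ carries $z_i$;
* $\{u,v,w\}$ or $\{u,v',w\}$ in a product gadget, or $\{y,w,x\}$ in a sum gadget.

In each case the support determines the statement and is contained in no large support. Consequently:

(†) *The supports of two different statements share at most two variables, unless both are large statements of the same gadget.*

**The reference measure.** Take a $K$-solution $(Z_i)$ and an orthogonal basis $e_1,\dots,e_d$ of its space. Rescale the form so that $\sum_a\langle e_a,e_a\rangle^{-1}=1$. This does not change adjoints. Each variable $v$ will take a value $\xi_v$ in $\{\pm e_1,\dots,\pm e_d\}$. Give this set the probability measure $\nu(\pm e_a)=1/(2\langle e_a,e_a\rangle)$. Then
$$\int\xi\,d\nu=0,\qquad \int\langle f,\xi\rangle\langle\xi,g\rangle\,d\nu=\langle f,g\rangle.\tag{4.1}$$
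All densities below are relative to powers of $\nu$.

**Pair marginals.** Let $t\in(0,1)$ be a small rational number and put $s=t^2$. For distinct variables $a,b$, define operators $C_{ab}=C_{ba}^*$ as follows.

| Pair $(a,b)$ | $C_{ab}$ |
|---|---|
| $(o,v)$ and $(o',v)$, with $v$ ordinary | $t$ |
| $(o,o')$, and every wire | $s$ |
| $(l_i,r_i)$, and every $(u,v)$ carrying $z_i$ | $sZ_i$ |
| $(l_i,v)$ and $(u,r_i)$, when $(u,v)$ carries $z_i$ | $s^2Z_i$ |
| $(u,w)$ in a product gadget, $(y,x)$ in a sum gadget | $s^2Z_k$ |
| $(x',u'),(x',v')$ in a sum gadget | $s$ |
| $(x,u'),(x,v'),(x',u),(x',v)$ in a sum gadget | $s^2$ |
| pairs not listed in either order | $0$ |

The indices within an equation are distinct, and each gadget has its own variables. So the only pairs prescribed twice are the pairs $(u,v)$ of unit and adjoint gadgets. There the prescriptions agree because the equations hold. Put
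$$\kappa_{ab}=\kappa_{ba}=1+\langle\xi_a,C_{ab}\xi_b\rangle.$$

**Small statements.** Every small statement $a\perp c\mid b$ satisfies $C_{ac}=C_{ab}C_{bc}$. For wires this reads $s=t\cdot t$. For $u\perp w\mid v$ in a product gadget it is the equation $Z_k=Z_iZ_j$. In all remaining cases one of the two factors is the scalar $s$, and the identity is immediate from the table.

Assign to the statement the density $\kappa_{ab}\kappa_{bc}$. This density satisfies the statement. By (4.1), its pair marginals are $\kappa_{ab}$, $\kappa_{bc}$ and $\kappa_{ac}$.

**Large statements.** In a sum gadget, define also
$$\begin{aligned}
\kappa_{xP}&=1+s\langle\xi_x,\xi_u+\xi_v\rangle,&\qquad \kappa_{PP'}&=\kappa_{uu'}\kappa_{vv'},\\
\kappa_{x'P'}&=1+s\langle\xi_{x'},\xi_{u'}+\xi_{v'}\rangle,&\qquad \kappa_{yP}&=1+s\langle\xi_y,Z_i\xi_u+Z_j\xi_v\rangle,
\end{aligned}$$
where the order of the two subscripts is immaterial. Each of these integrates to $1$ over either of its two blocks.

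Assign $\kappa_{PP'}$ to the statement $uu'\perp vv'$. To each other large statement $A\perp C\mid B$, assign $\kappa_{AB}\kappa_{BC}$. This density satisfies the statement, and its marginals on $AB$ and $BC$ are its two factors. By (4.1), its marginal on $AC$ is
$$1+s^2\langle\xi_x,\xi_{u'}+\xi_{v'}\rangle,\qquad 1+s^2\langle\xi_{x'},\xi_u+\xi_v\rangle,\qquad\text{or}\qquad 1+s^2\langle\xi_y,(Z_i+Z_j)\xi_x\rangle,$$
according as $AC$ is $xP'$, $x'P$ or $yx$. The marginal does not depend on which conditioning block $B$ is used. So the six densities agree on overlaps. Since $Z_i+Z_j=Z_k$, all their two-variable marginals are the functions $\kappa_{ab}$.

**Gluing.** By (†), all the assigned densities agree on overlaps. Let $\mathcal D$ be the family of subsets of supports. Each $D\in\mathcal D$ has a well-defined marginal density $q_D$. As in the Hoeffding decomposition, put
$$g_D=\sum_{B\subseteq D}(-1)^{|D\setminus B|}q_B,\qquad q=\sum_{D\in\mathcal D}g_D.$$
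Integrating $g_D$ over any one variable of $D$ gives zero, because the terms cancel in pairs. Hence the marginal of $q$ on $A\in\mathcal D$ is $\sum_{D\subseteq A}g_D=q_A$.

The values of $q$ are polynomials in $t$ over $K$, and $q\equiv1$ at $t=0$. For small rational $t>0$, the density $q$ therefore defines a positive distribution over $K$ that satisfies $\Sigma_{\mathcal F}$. Its one-variable marginals are $\nu$, and $\kappa_{oo'}\not\equiv1$, so $o$ and $o'$ are dependent. This completes the proof of Theorem A. ∎

## 5. Irrationality and undecidability

**Proof of Corollary B.** (a) Take the system $z=z^*$, $z^3=2$. It has a one-dimensional real solution, so Theorem A gives a positive binary distribution $p$ that satisfies $\Sigma_{\mathcal F}$ and violates $o\perp o'$.

Suppose that a distribution over $K$ has the same CI structure as $p$. By Theorem A there is a $K$-solution $Z$. Being self-adjoint for a positive definite form, $Z$ is diagonalizable over $\mathbb R$. Hence $Z$ is the scalar $\sqrt[3]2$, and $\sqrt[3]2\in K$.

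(b) Let $f$ be a nonzero integer polynomial with $f(\alpha)=0$. Choose integers $a,b$ and $c>0$ with $a<c\alpha<b$, such that $\alpha$ is the only root of $f$ in $[a/c,b/c]$. Take the system
$$z=z^*,\qquad f(z)=0,\qquad (cz-a)(b-cz)=y^*y.$$
In any $K$-solution, every eigenvalue of $z$ is a root of $f$ in that interval. So $z$ is the scalar $\alpha$, and $\alpha\in K$.

Conversely, let $\beta=(c\alpha-a)(b-c\alpha)>0$, and give $\mathbb Q(\alpha)^2$ the Gram matrix $\operatorname{diag}(1,\beta)$. The operator $y$ with $ye_1=e_2$ and $ye_2=\beta e_1$ is self-adjoint, and $y^2=\beta$. With $z=\alpha$ this is a solution. The positive distribution over $\mathbb Q(\alpha)$ given by Theorem A has the required property. ∎

**Proof of Corollary C.** By Matiyasevich's theorem [9], it is undecidable whether an integer polynomial has an integer zero. Every integer is a difference of two nonzero integers. So it is also undecidable whether an integer polynomial $G(x_1,\dots,x_m)$ has a zero in nonzero integers.

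Take unknowns $x_i,e_i$, abbreviate $h_i=e_ie_i^*-e_i^*e_i$, and let $\mathcal F$ be the system
$$x_i=x_i^*,\qquad x_ix_j=x_jx_i,\qquad G(x_1,\dots,x_m)=0,$$
$$h_ie_i-e_ih_i=2e_i,\qquad x_i^2=h_i^2+2e_ie_i^*+2e_i^*e_i+1.$$
In a real solution, $e_i,e_i^*,h_i$ define a finite-dimensional representation of $\mathfrak{sl}_2$. The right side of the last equation is a Casimir element, which acts as $n^2$ on the irreducible representation of dimension $n$. So the eigenvalues of $x_i$ are nonzero integers. A common eigenvector of the $x_i$ gives a zero of $G$.

Conversely, suppose $G(n_1,\dots,n_m)=0$ with nonzero integers $n_i$. Consider the rational binary forms of degree $|n_i|-1$, with the monomials orthogonal and $\|X^aY^b\|^2=a!\,b!$. The operator $e_i=X\partial_Y$ has adjoint $Y\partial_X$. The tensor product of these spaces over $i$, with $x_i=n_i$, is a $\mathbb Q$-solution.

By Theorem A, the implication $\Sigma_{\mathcal F}\Rightarrow o\perp o'$ holds for all positive distributions if and only if $G$ has no such zero. ∎

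## 6. A Gaussian structure with no discrete realization

We prove Theorem D. The 19 variables are $o,o'$, two anchors, and
$$a,\ b,\ c,\quad a_1,\ a_2,\ b_1,\ b_2,\quad c_{11},\ c_{12},\ c_{21},\ c_{22},\quad x,\ x',\ d_1,\ d_2.$$
Let $\Sigma$ consist of the frame and the following statements.

* **(G1)** $a\sim c$, and $\operatorname{Copy}\bigl((a,b),c;(a_i,b_j),c_{ij}\bigr)$ for all $i,j\in\{1,2\}$.
* **(G2)** $a_1b_1c_{11}\perp a_2b_2c_{22}$ and $a_1b_2c_{12}\perp a_2b_1c_{21}$.
* **(G3)** $c_{11}c_{22}\perp c_{12}c_{21}\mid a_1a_2b_1b_2$.
* **(G4)** $c_{11}c_{22}\perp c_{12}c_{21}\mid x$, and $\operatorname{Copy}\bigl(x,(c_{11},c_{22});x',(d_1,d_2)\bigr)$.

The implication is $\Sigma\Rightarrow o\perp o'$. Its proof is modeled on Hopf's top-degree argument for graded Hopf algebras.

**It holds on finite state spaces.** Suppose that $\Sigma$ holds and that $o,o'$ are dependent. Since $a\perp b$, Lemma 1(c) shows that the *smallest* eigenvalue $\mu$ of $S$ lies in $(0,1)$. Let $f\ne0$ be an eigenvector for $\mu$, and put $f_{ij}=J_{c_{ij}}f$. We compute
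$$\Lambda=\mathbb E[f_{11}f_{22}f_{12}f_{21}]$$
in two ways.

Put $R=(c_{11},c_{22})$. By Lemma 2, the vector $g=M_{xR}(f\otimes f)$ satisfies $Sg=\mu^2g$. Since $\mu^2<\mu$, we get $g=0$. Hence $\mathbb E[f_{11}f_{22}\mid x]=J_xg=0$, and (G4) gives $\Lambda=0$.

Next let $F=M_{(a,b),c}f\in H\otimes H$, so that $\mathbb E[J_cf\mid a,b]=(J_a\otimes J_b)F$. We have $F\ne0$, because the wire $a\sim c$ gives $\mathbb E[J_cf\mid a]=\mu J_af\neq0$. Take a singular value decomposition $F=\sum_r\lambda_r\,\phi_r\otimes\psi_r$, with $\lambda_r>0$ and orthonormal families $(\phi_r)$ and $(\psi_r)$. By (G1) and Lemma 2,
$$F_{ij}:=\mathbb E[f_{ij}\mid a_i,b_j]=\sum_r\lambda_r\,(J_{a_i}\phi_r)(J_{b_j}\psi_r).$$
By (G2) and (G3), $\Lambda=\mathbb E[F_{11}F_{22}F_{12}F_{21}]$. The variables $a_1,a_2,b_1,b_2$ are mutually independent by (G1) and (G2), and each occurs in exactly two factors. Orthonormality forces the four summation indices to coincide. Therefore $\Lambda=\sum_r\lambda_r^4>0$, a contradiction.

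**It fails for a Gaussian.** Let $s=t^2$. Define a symmetric matrix $\Gamma$ with unit diagonal and the following off-diagonal entries:

* $t$ on $(o,v)$ and $(o',v)$, for ordinary $v$;
* $s$ on $(o,o')$, on all wires of $\Sigma$, and on $(b,c)$, $(a_i,c_{ij})$, $(b_j,c_{ij})$, $(x,c_{ij})$, $(x',d_i)$;
* $s^2$ on $(a,c_{ij})$, $(b,c_{ij})$, $(c,a_i)$, $(c,b_j)$, $(x,d_i)$, $(x',c_{ii})$, $(c_{ii},c_{12})$, $(c_{ii},c_{21})$;
* $0$ elsewhere.

For small $t>0$ the matrix $\Gamma$ is positive definite. Every conditioning set $B$ in $\Sigma$ has $\Gamma_{BB}=1$. So for the Gaussian with covariance $\Gamma$, such a statement $A\perp C\mid B$ holds exactly when $\Gamma_{AC}=\Gamma_{AB}\Gamma_{BC}$.

For the wires this reads $s=t\cdot t$. For the unconditional statements, $\Gamma_{AC}=0$. For each remaining statement, every entry of $\Gamma_{AC}$ is $s^2$, and the corresponding entry of $\Gamma_{AB}\Gamma_{BC}$ has exactly one nonzero term, equal to $s\cdot s$. Thus $\Sigma$ holds, while $\Gamma_{oo'}\neq0$. ∎

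## 7. Singularities of CI ideals

We prove Theorem E. Bring the equations of $Y$ into the form of Section 3, reading $*$ as the identity. This does not change the scheme $Y$. Let $p^0$ be the distribution constructed in Section 4 from the one-dimensional solution $z^0$. Its variables take the values $\pm1$ and have mean zero. We compute the CI ideal of $\Sigma_{\mathcal F}$ in the ring of convergent power series at $p^0$.

**Coordinates.** The ideal is homogeneous, so the total mass contributes a smooth factor, and we normalize it to $1$. For a complex table $p$ near $p^0$, let $m_v$ be the mean of $\xi_v$, and put
$$\eta_D=\prod_{v\in D}\frac{\xi_v-m_v}{\sqrt{1-m_v^2}},\qquad c_D=\sum_\xi p(\xi)\eta_D(\xi).$$
Then $c_\emptyset=1$, $c_v=0$, and
$$p=\prod_v\frac{1+m_v\xi_v}{2}\cdot\sum_Dc_D\eta_D.$$
So the $m_v$ and the $c_D$ with $|D|\ge2$ are local coordinates. The marginal $p_A$ depends only on the coordinates indexed within $A$.

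**Generators.** All marginal probabilities are units. Hence the ideal of $A\perp C\mid B$ is generated by the entries of $p_{ABC}-p_{AB}p_{BC}/p_B$. Taking moments, we obtain generators $c_D-\varphi_D$, where $D\subseteq ABC$ meets both $A$ and $C$, and $\varphi_D$ depends only on $p_{AB}$ and $p_{BC}$.

Suppose that $D$ also meets $B$. By (†) and the list of large statements, $D$ lies in no other support. Thus $c_D$ occurs in this generator only, and we may eliminate the coordinate together with the generator.

The statement $uu'\perp vv'$ of a sum gadget gives
$$c_{GG'}=c_Gc_{G'}\qquad(\emptyset\ne G\subseteq\{u,u'\},\ \ \emptyset\ne G'\subseteq\{v,v'\}).\tag{7.1}$$
Modulo (7.1), the functions $\eta_G$ with $G\subseteq B$ are orthonormal for each conditioning block $B$. The remaining generators therefore become
$$c_{A'C'}=\sum_{G\subseteq B}c_{A'G}\,c_{GC'}\qquad(\emptyset\neq A'\subseteq A,\ \ \emptyset\ne C'\subseteq C).\tag{7.2}$$

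**Solving.** We divide only by units, so each step preserves the ideal. Write $c_{oo'}=\sigma=\tau^2$, with $\tau$ near $t$.

The wire equations are $c_{ov}c_{o'v}=\sigma$ and $c_{uv}=c_{ou}c_{ov}=c_{o'u}c_{o'v}$. They give $c_{uv}^2=\sigma^2$, and hence $c_{uv}=\sigma$, since $c_{uv}+\sigma$ is a unit. A triangle of wires then gives $c_{ov}^2=\tau^2$. So these equations are equivalent to $c_{ov}=c_{o'v}=\tau$ for ordinary $v$, together with $c_{uv}=\sigma$ for wires.

Use $z_i=c_{l_ir_i}/\sigma$ as coordinates. When $(u,v)$ carries $z_i$, the equations are equivalent to $c_{uv}=\sigma z_i$ and $c_{l_iv}=c_{ur_i}=\sigma^2z_i$. The unit, adjoint and product gadgets now impose exactly their equations in the $z_i$. A product gadget also determines $c_{uw}$.

In a sum gadget, consider the square of $\operatorname{Copy}(P,x;P',x')$. Its equations (7.2) for pairs are equivalent to
$$c_{x'u'}=c_{x'v'}=\sigma,\qquad c_{xu'}=c_{xv'}=c_{x'u}=c_{x'v}=\sigma^2.$$
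Its equations for triples are
$$c_{xu'v'}=\sigma^2c_{xuv}=\sigma c_{x'u'v'},\qquad c_{x'uv}=\sigma c_{xuv}=\sigma^2c_{x'u'v'}.$$
Since $\sigma$ and $1-\sigma^2$ are units, these say exactly that the four triple moments vanish. The two statements $y\perp x\mid P$ and $y\perp x\mid w$ then give
$$c_{yx}=\sigma^2(z_i+z_j)=\sigma^2z_k.$$

The ideal is thus generated by the equations of $Y$ in the $z_i$, together with equations that express certain other coordinates in terms of the remaining ones. The germ is the product of $(Y,z^0)$ with a smooth germ. ∎

## 8. The ideals of Swanson and Taylor

We prove Theorem F. The notation of this section is independent of the preceding ones.

Let $R$ be the polynomial ring over a field in variables $x_a$, for $a\in[r_1]\times\dots\times[r_n]$. Two indices are *neighbors in direction $i$* if they differ exactly in coordinate $i$. Directions $i,j$ are *compatible* if $i\neq j$ and $\min(i,j)\le t$. A *square* consists of four indices $a,c,b,d$, in cyclic order, obtained by varying two compatible coordinates over two values each. The ideal $I=I^{\langle t\rangle}$ is generated by the binomials $x_ax_b-x_cx_d$ of all squares.

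Let $P$ be a minimal prime of $I$, and let $S=\{a:x_a\notin P\}$. If two opposite corners of a square lie in $S$, then all four do. By [14, §4], $P$ is generated by the $x_a$ with $a\notin S$ together with binomials that lie in the $P$-primary component of $I$. So the maximal ideal $\mathfrak m$ of $(R/I)_P$ is generated by the $x_a$ with $a\notin S$. We must show that $\mathfrak m=0$.

Suppose not. Let $L$ be the residue field, and let $\xi_a\in L$ be the image of $x_a$. By Nakayama's lemma there is a nonzero linear form $\ell$ on $\mathfrak m/\mathfrak m^2$. Put $y_a=\ell(x_a)$ for $a\notin S$, and $y_a=0$ for $a\in S$. Then $y\ne0$, and every square satisfies
$$\xi_ay_b+y_a\xi_b=\xi_cy_d+y_c\xi_d.\tag{8.1}$$

Call two points of the support $U$ of $y$ *linked* if they are adjacent corners of a square whose other two corners lie in $S$. Each side of (8.1) has at most one nonzero term, and when the sides are nonzero the two points of $U$ involved are linked. So (8.1) survives restricting $y$ to one connected component of the linking graph. We may therefore assume that $U$ is connected.

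**Claim.** *The point $y$ is a zero of $I$.*

This is clear if $|U|=1$. Otherwise some $a\in U$ has a neighbor $c\in S$, say in direction $i$. Let $C$ be the set of indices reachable from $c$ within $S$ by steps in directions compatible with $i$. Let $\theta$ be the map that replaces the $i$th coordinate by $a_i$. Applying (8.1) along a path gives
$$y_{\theta(b)}=(y_a/\xi_c)\,\xi_b\qquad(b\in C).\tag{8.2}$$
In particular $\theta(C)\subseteq U$.

We show that $U=\theta(C)$. Let $b\in C$, and suppose that $\theta(b)$ is linked to $d$, its neighbor in direction $j$. The linking square gives a neighbor of $\theta(b)$ in $S$, in a direction $i'$ compatible with $j$. If $i$ and $i'$ were compatible, that neighbor and $b$ would be opposite corners of a square containing $\theta(b)$. This would force $\theta(b)\in S$, which is false. Hence $i=i'$ or $i,i'>t$. In both cases $j$ is compatible with $i$.

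So there is a square $\theta(b),b,b',d$. For it, (8.1) reads $y_{\theta(b)}\xi_{b'}=\xi_by_d\neq0$. Thus $b'\in C$ and $d=\theta(b')$. Since $U$ is connected, $U=\theta(C)$.

Now suppose that $\theta(b)$ and $\theta(b')$ are opposite corners of a square, with $b,b'\in C$. The parallel square through $b$ and $b'$ lies in $S$. Points of $C$ differ only in directions compatible with $i$, so this square lies in $C$. By (8.2), the binomial of the original square vanishes at $y$. For every other square, both monomials vanish at $y$. This proves the claim.

By the claim and (8.1), the homomorphism $R\to L[\varepsilon]$ to a polynomial ring, given by $x_a\mapsto\xi_a+\varepsilon y_a$, kills $I$. Its kernel is a prime contained in $P$. For $a\in U$, the variable $x_a$ lies in $P$ but not in the kernel. This contradicts the minimality of $P$. ∎
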